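\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\AA{\mathbf{A}}
\def\bb{\mathbf{b}}
\def\kk{\mathbf{k}}
\def\K{\mathcal{K}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\Ss{\mathfrak{S}}
\def\GL{\mathrm{GL}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Hilb{\operatorname{Hilb}}
\def\rk{\operatorname{rk}}

\title{Hook shapes and equations for matrix orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
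Let $X_v$ be the closure of the $\GL_r\times(\kk^\times)^n$ orbit of an
$r$-by-$n$ matrix $v$. Berget and Fink showed that the hook-shaped
coefficients of its Hilbert series count no-broken-circuit bases of
truncated matroids, and they found set-theoretic equations for $X_v$.
We give short, self-contained proofs of both theorems. The equations
follow by translating a polynomial along a linear space. The hook
coefficients then follow by evaluating determinants at certain
$0$--$1$ matrices that satisfy the equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $v$ be an $r$-by-$n$ matrix, with columns $v_1,\dots,v_n$, over an
algebraically closed field $\kk$ of characteristic zero. Its
\textit{matrix orbit closure} $X_v\subset\AA^{r\times n}$ is the Zariski
closure of the set of matrices $gvt$, where $g\in\GL_r(\kk)$ and $t$ is
invertible and diagonal. A closely related object is the representation
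$\Ss(v)$ of the symmetric group $\Ss_n$ generated by the tensor
$v_1\otimes\dots\otimes v_n$.

Berget and Fink \cite{moc} asked how much the matroid of $v$ knows about
these objects, and proved two main theorems. The first
\cite[Theorem~9.1]{moc} says that the hook shape with $k$ rows occurs in
$\Ss(v)$ once for each no-broken-circuit (nbc) basis of the rank $k$
truncation of the matroid. The second \cite[Theorem~4.2]{moc} describes
the points of $X_v$ by linear dependences among tensors formed from Gale
duals. We reprove both in full, as Theorems~\ref{thm:hooks}
and~\ref{thm:points}.

The proof of the hook theorem in \cite{moc} rests on two earlier
theorems. Its lower bound comes, through the Pieri rule and a generic
projection, from a theorem of Orlik and Terao on products of linear forms
\cite{OT,products}. Its upper bound is Berget's computation of the hook
multiplicities in the Whitney module of a matroid
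\cite[Theorem~5.4]{whitney}. Berget and Fink later showed that the whole
Hilbert series of $X_v$ is a matroid invariant, by proving that $X_v$ has
rational singularities \cite{kclass}. Our proof uses none of these
results. We write the multiplicity as the dimension of a space of
determinantal functions on $X_v$ and exhibit a basis of that space. It
spans by a Laplace expansion, and it is independent because its values at
suitable $0$--$1$ matrices in $X_v$ form a unitriangular array.

The combinatorics behind these two steps is classical. The first is the
usual straightening of broken circuits in the Orlik--Solomon algebra
\cite[Chapter~3]{OTbook}. The second pairs nbc bases with flags of flats,
an idea that goes back to Bj\"orner \cite{bjorner82} and appears in the
iterated residues of Szenes \cite{szenes} and Brion--Vergne \cite{BV}.
Zharkov \cite{zharkov} pairs the Orlik--Solomon algebra with wedges of
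indicator vectors of flats. What shortens the proof here is that these
indicator vectors are the rows of a point of $X_v$, so the pairing is just
evaluation at a point.

The proof of the second theorem in \cite{moc} is a double induction that
uses a result of Kapranov and a description of the low rank points of
$X_v$. A much shorter proof can be extracted from Li's work on images of
products of linear projections \cite[Section~2.1]{li}.
Condition~(c) of Theorem~\ref{thm:points} is Li's criterion in our
setting, and Li proves it by recursively building a chain of subsets and
then a curve. Our argument is an algebraic counterpart of one step of that
recursion. It needs neither the chain nor the curve, though the saving
over Li's proof is modest. For scheme-theoretic and ideal-theoretic
refinements, see \cite{li,CDG}.

Section~\ref{sec:matroids} fixes matroid terminology, and
Section~\ref{sec:points} treats the equations of $X_v$.
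Section~\ref{sec:tensor} passes from $\Ss(v)$ to functions on $X_v$, and
Section~\ref{ssec:basis} proves the hook theorem. As an application,
Section~\ref{ssec:K} computes every hook coefficient of the $K$-polynomial
of $X_v$. This corrects the formula for the squarefree coefficients stated
in \cite[Theorem~9.6]{moc}.

\subsection*{Conventions}
We write $V=\kk^r$, with standard basis $e_1,\dots,e_r$, and $w_j$ for the
$j$th column of a matrix $w$. The matrix $v$ may have any rank and may
have zero columns. Results of \cite{moc} are numbered as in its arXiv
version.

\section{Background on matroids}\label{sec:matroids}

Let $M(v)$ be the matroid on $[n]$ given by linear independence of the
columns of~$v$. Since $\kk$ is infinite, each flat $F$ of $M(v)$ has the
form
\begin{equation}\label{eq:flat}
  F=\{j:\ell(v_j)=0\}\qquad\text{for some }\ell\in V^*.
\end{equation}
Indeed, a general linear form vanishing on $\{v_j:j\in F\}$ will do.

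For $1\le k\le\rk(M)$, the rank $k$ \textbf{truncation} of a matroid $M$
has as its bases the independent $k$-subsets of $M$. Its flats are the
ground set and the flats of $M$ of rank less than $k$. In particular, they
are all flats of $M$.

Deleting the least element from a circuit leaves a \textbf{broken
circuit}. A set containing no broken circuit is called \textbf{nbc}; such
a set is independent. If there is a loop then $\emptyset$ is a broken
circuit, and no set is nbc.

\section{The points and equations of a matrix orbit closure}\label{sec:points}

Let $x=(x_{ij})$ be the matrix of coordinates on $\AA^{r\times n}$, and
let $I_v\subset\kk[x]$ be the ideal of $X_v$. Call a polynomial
\textbf{multihomogeneous} if it is homogeneous in each column of $x$.
Since $X_v$ is stable under scaling columns, $I_v$ is spanned by such
polynomials. Consider the linear space
\[
  L=\{Av:A\in\End(V)\}.
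\]
The zero set of a multihomogeneous $f$ is stable under scaling columns,
and $\GL(V)$ is dense in $\End(V)$. So for multihomogeneous $f$,
\begin{equation}\label{eq:L}
  f\in I_v\iff f\text{ vanishes on }L.
\end{equation}

For $J\subset[n]$, let $v_J$ be the submatrix of $v$ with columns indexed
by $J$. A \textbf{Gale dual} $v_J^\perp$ is a matrix, with columns also
indexed by $J$, whose rows are a basis of $\ker v_J$.

\begin{theorem}\label{thm:points}
For $v,w\in\AA^{r\times n}$ the following are equivalent.
\begin{enumerate}
\item[(a)] $w\in X_v$.
\item[(b)] For every non-empty $J\subset[n]$, the tensors
  $w_j\otimes(v_J^\perp)_j$, $j\in J$, are linearly dependent.
\item[(c)] For every non-empty $J\subset[n]$, there are $A\in\End(V)$ and
  scalars $(c_j)_{j\in J}$, not all zero, with $Av_j=c_jw_j$ for all
  $j\in J$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equation $\sum_{j\in J}c_jw_j\otimes(v_J^\perp)_j=0$ says that every
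linear relation among the vectors $v_j$, $j\in J$, also holds among the
vectors $c_jw_j$. This means that $v_j\mapsto c_jw_j$ extends to a linear
map, so (b) and (c) are equivalent. Since (c) holds on the orbit of $v$
and (b) is a closed condition, (a) implies both.

Suppose that (c) holds and $w\notin X_v$. Choose a multihomogeneous
$f\in I_v$ of least degree with $f(w)\ne0$, and let $b_j$ be its degree in
column $j$. As $f$ is not constant, we may apply (c) to $J=\{j:b_j>0\}$.
Put $K=\{j\in J:c_j\ne0\}$ and $d=\sum_{j\in K}b_j>0$. The polynomial
$f(x+sAv)$ is obtained from $f$ by substituting $x_j+sc_jw_j$ for $x_j$,
$j\in K$. Therefore
\[
  f(x+sAv)=s^d\Big(\prod_{j\in K}c_j^{b_j}\Big)\,g(x)
  +(\text{lower powers of }s),
\]
where $g$ is obtained from $f$ by setting $x_j=w_j$ for $j\in K$. If
$x\in L$ then $x+sAv\in L$, and the left side is zero for all $s$. So the
multihomogeneous polynomial $g$ vanishes on $L$, and $g\in I_v$ by
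\eqref{eq:L}. But $g(w)=f(w)\ne0$ and $\deg g<\deg f$, a contradiction.
\end{proof}

Thus $X_v$ is cut out, as a set, by the size $|J|$ minors of the matrices
with columns $x_j\otimes(v_J^\perp)_j$, $j\in J$. This is
\cite[Theorem~4.3]{moc}.

\section{The module generated by a tensor}\label{sec:tensor}

Let $\Ss_n$ act on the left of $V^{\otimes n}$ by permuting factors. Then
$\Ss(v)$ is the span of the tensors $v_{j_1}\otimes\dots\otimes v_{j_n}$,
where $j_1,\dots,j_n$ runs over the orderings of $[n]$. For $1\le k\le n$,
write $\lambda_{n,k}$ for the \textbf{hook} $(n-k+1,1^{k-1})$. If $k\le r$
and $I=\{i_1<\dots<i_k\}\subset[n]$, define
\[
  f_I(x)=\det(x_{p,i_q})_{p,q=1}^k\cdot\prod_{j\notin I}x_{1j}.
\]
This polynomial is linear in each column of $x$.

\begin{lemma}\label{lem:functions}
If $k\le\rk(v)$, the multiplicity of $\lambda_{n,k}$ in $\Ss(v)$ is the
dimension of the span of the functions $f_I|_{X_v}$, $|I|=k$. If
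$k>\rk(v)$, it is zero.
\end{lemma}

\begin{proof}
Let $\alpha\in\kk\Ss_n$ be the sum of the permutations of
$\{1,k+1,\dots,n\}$, and $\beta$ the signed sum of the permutations of
$[k]$. The Young symmetrizer $\alpha\beta$ is a non-zero multiple of an
idempotent, and $\kk\Ss_n\alpha\beta$ is the irreducible module of shape
$\lambda_{n,k}$ \cite[Theorem~4.3]{FH}. So the multiplicity is the
dimension of
$\Hom_{\Ss_n}(\kk\Ss_n\alpha\beta,\Ss(v))\cong\alpha\beta\,\Ss(v)$.
If $k>\rk(v)$ then $\beta\,\Ss(v)=0$, so assume that $k\le\rk(v)$.

For $A\in\End(V)$ with rows $\ell_1,\dots,\ell_r\in V^*$, consider the
linear form
\[
  \xi_A=\ell_1\otimes\ell_2\otimes\dots\otimes\ell_k\otimes
  \ell_1^{\otimes(n-k)}
\]
on $V^{\otimes n}$. A tensor in $\alpha V^{\otimes n}$ is symmetric in the
positions occupied by $\ell_1$. By polarization, it is zero if every
$\xi_A$ kills it. Hence sending $z$ to the function $A\mapsto\xi_A(z)$ is
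injective on $\alpha\beta\,\Ss(v)$. Since
$\xi_A\circ\alpha=(n-k+1)!\,\xi_A$, we have
\[
  \xi_A\big(\alpha\beta(v_{j_1}\otimes\dots\otimes v_{j_n})\big)
  =\pm(n-k+1)!\,f_{\{j_1,\dots,j_k\}}(Av).
\]
Thus $\alpha\beta\,\Ss(v)$ is isomorphic to the span of the $f_I|_L$. By
\eqref{eq:L}, the $f_I$ satisfy the same linear relations on $L$ as on
$X_v$.
\end{proof}

\section{Hook shapes}\label{sec:hooks}

\subsection{Multiplicities}\label{ssec:basis}

\begin{theorem}\label{thm:hooks}
For $1\le k\le\rk(v)$, the multiplicity of $(n-k+1,1^{k-1})$ in $\Ss(v)$
equals the number of nbc bases of the rank $k$ truncation of $M(v)$. For
$k>\rk(v)$, this shape does not occur.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:functions} we may assume that $k\le\rk(v)$. Let $N$ be
the truncation, and regard the $f_I$, $|I|=k$, as functions on $X_v$. It
suffices to show that those indexed by the nbc bases of $N$ are a basis of
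their span. The \emph{weight} of a subset of $[n]$ will mean the sum of
its elements.

\emph{Spanning.} If a $k$-set $I$ is dependent in $N$ then it is dependent
in $M(v)$, so $f_I=0$. Also, for any $D=\{d_0<\dots<d_k\}$,
\begin{equation}\label{eq:laplace}
  \sum_{q=0}^k(-1)^qf_{D\setminus d_q}=0.
\end{equation}
Indeed, after removing the factor $\prod_{j\notin D}x_{1j}$, this is the
Laplace expansion of the determinant formed from rows $1,1,2,\dots,k$ and
columns $D$ of $x$.

Let $I$ be a basis of $N$ containing a broken circuit $C\setminus a$,
where $a=\min C$. Then $a\notin I$, and we apply \eqref{eq:laplace} to
$D=I\cup a$. For $d\notin C$ the set $D\setminus d$ contains $C$, so its
term vanishes. Hence $f_I$ is a signed sum of the $f_{D\setminus d}$ with
$d\in C\setminus a$, and these sets have smaller weight than $I$. By
induction on weight, the nbc bases give a spanning set.

\emph{Independence.} Suppose that $\sum_B\gamma_Bf_B=0$ is a non-trivial
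relation indexed by nbc bases of $N$. Among the bases with non-zero
coefficient, choose $I=\{i_1<\dots<i_k\}$ of largest weight. Let $F_p$ be
the closure of $\{i_p,\dots,i_k\}$ in $N$. As $N$ has an nbc set it has no
loops, so we have a flag of flats
\[
  [n]=F_1\supset F_2\supset\dots\supset F_k\supset F_{k+1}=\emptyset.
\]
Moreover $\min F_p=i_p$ for $p\le k$. For if $j\in F_p$ and $j<i_p$, then
$j$ is the least element of a circuit inside $\{j,i_p,\dots,i_k\}$, and
$I$ contains a broken circuit.

Let $w$ be the matrix whose first $k$ rows are the indicator vectors of
$F_1,\dots,F_k$, and whose other rows are zero. We check that $w\in X_v$
using Theorem~\ref{thm:points}(c). Given $J\ne\emptyset$, take the largest
$p$ with $J\subset F_p$, and a linear form $\ell$ cutting out $F_{p+1}$ as
in \eqref{eq:flat}. Put $Ay=\ell(y)(e_1+\dots+e_p)$ and $c_j=\ell(v_j)$.
On the non-empty set $J\setminus F_{p+1}$ we have $c_j\neq0$ and
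$w_j=e_1+\dots+e_p$, while on $J\cap F_{p+1}$ we have $c_j=0$. In both
cases $Av_j=c_jw_j$.

Now evaluate the relation at $w$. The first row of $w$ consists of ones,
so $f_B(w)$ is the minor of $w$ on rows $[k]$ and columns $B$. For $B=I$
this submatrix is unitriangular, so $f_I(w)=1$. If $f_B(w)\ne0$ then $B$
can be listed as $j_1,\dots,j_k$ with $j_p\in F_p$, whence $j_p\ge i_p$
for all $p$. So either $B=I$, or $B$ has larger weight than $I$ and
$\gamma_B=0$. The relation therefore reads $\gamma_I=0$, a contradiction.
\end{proof}

\begin{example}
Take $v=(e_1,e_2,e_1+e_2,e_3)$ and $k=r=3$. The only circuit is $123$, and
the nbc bases are $124$ and $134$. On $X_v$ we have $f_{123}=0$ and
$f_{234}=f_{134}-f_{124}$. The pair $(f_{124},f_{134})$ takes the values
$(1,0)$ and $(0,1)$ at the points
\[
  \begin{bmatrix}1&1&1&1\\0&1&0&1\\0&0&0&1\end{bmatrix},\qquad
  \begin{bmatrix}1&1&1&1\\0&0&1&1\\0&0&0&1\end{bmatrix}
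\]
of $X_v$. So $(2,1,1)$ occurs twice in $\Ss(v)$.
\end{example}

\subsection{Hooks in the Hilbert series and the
\texorpdfstring{$K$}{K}-polynomial}\label{ssec:K}

Both main theorems are now proved, and we turn to consequences. Give
$x_{ij}$ the degree $u_it_j$, and let $\Hilb(X_v)$ be the resulting
Hilbert series of $\kk[x]/I_v$. The \textbf{$K$-polynomial} of $X_v$ is
\[
  \K(X_v)=\Hilb(X_v)\prod_{i,j}(1-u_it_j).
\]
Let $\nu_k(M)$ be the number of nbc bases of the rank $k$ truncation of
$M$, taken to be zero unless $1\le k\le\rk(M)$. For $\bb\in\NN^n$, let
$v_\bb$ be the matrix in which $v_j$ is repeated $b_j$ times.

\begin{corollary}\label{cor:K}
Let $\bb\in\NN^n$ have support $B\neq\emptyset$, and let
$1\le k\le\min(r,|\bb|)$. Put $M=M(v)$ and $d=|\bb|-|B|+\rk B$. The
coefficient of $s_{\lambda_{|\bb|,k}}(u)\,t^\bb$ is $\nu_k(M(v_\bb))$ in
$\Hilb(X_v)$, and is
\[
  (-1)^{|\bb|-\rk B}\,\nu_{k-d}\big((M|B)^*\big)
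\]
in $\K(X_v)$. Here $(M|B)^*$ is the dual of the restriction of $M$ to $B$.
\end{corollary}

\begin{proof}
Let $z\in V^{\otimes|\bb|}$ be the tensor product of the columns of
$v_\bb$. The polynomials with column degrees $\bb$ are the linear
functions of $\bigotimes_jx_j^{\otimes b_j}$. Hence the degree $\bb$ part
of $\kk[x]/I_v$ is dual to the $\GL(V)$-module generated by $z$, and the
character of this module is the coefficient of $t^\bb$ in $\Hilb(X_v)$.
Schur--Weyl duality \cite[Lecture~6]{FH} writes $V^{\otimes|\bb|}$ as a
direct sum, over $\lambda$, of the tensor products of the irreducible
$\GL(V)$- and $\Ss_{|\bb|}$-modules of shape $\lambda$. For either group,
the multiplicity of $\lambda$ in the module generated by $z$ is the rank
of the $\lambda$-component of $z$ as a tensor with two factors. The first
claim thus follows from Theorem~\ref{thm:hooks}.

Let $N$ be a matroid on an ordered set $E$. Whitney's broken circuit
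theorem \cite[Section~7.4]{bjorner92} states that
\begin{equation}\label{eq:whitney}
  \pi_N(q):=\sum_{S\text{ nbc}}q^{|S|}
  =\sum_{S\subset E}(-1)^{|S|}(-q)^{\rk S}.
\end{equation}
In particular $\pi_N$ is unchanged by adding parallel elements. Suppose
that $E\neq\emptyset$ and let $a=\min E$. No broken circuit contains $a$,
so adding or removing $a$ preserves nbc sets, and every nbc basis
contains~$a$. Truncating to rank $k$ only discards circuits of size
greater than $k+1$ and creates circuits of size $k+1$. So the nbc bases of
the truncation are the nbc $k$-sets of $N$ containing $a$. Therefore
\begin{equation}\label{eq:cone}
  \pi_N(q)=\sum_k\nu_k(N)\,q^{k-1}(1+q).
\end{equation}

Let $\phi$ be the ring homomorphism on symmetric functions that sends each
complete symmetric function $h_m$, $m\ge1$, to $1+q$. Subtracting the
second row of the Jacobi--Trudi determinant
$s_\lambda=\det(h_{\lambda_i-i+j})$ from the first shows that
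$\phi(s_\lambda)=0$ if $\lambda_2\ge2$ and, by induction on $k$, that
$\phi(s_\lambda)=q^{k-1}(1+q)$ for a hook with $k$ rows. Modulo $q^r$, then,
$\phi$ is defined on symmetric polynomials in $u_1,\dots,u_r$. The
elements $q^{k-1}(1+q)$, $1\le k\le r$, are a basis of $\ZZ[q]/(q^r)$, so
in each positive degree $\phi$ records exactly the hook coefficients. This
specialization is the one used in \cite[Section~9.2]{moc}.

By the first claim, \eqref{eq:cone} and \eqref{eq:whitney},
\[
  \phi(\Hilb(X_v))=\sum_{\bb\in\NN^n}\pi_{M(v_\bb)}(q)\,t^\bb
  =\frac{\sum_{S\subset[n]}(-q)^{\rk S}\prod_{j\in S}(-t_j)}
        {\prod_j(1-t_j)}.
\]
Also $\phi\big(\prod_i(1-u_it_j)\big)=(1-t_j)/(1+qt_j)$. So the
coefficient of $t^\bb$ in $\phi(\K(X_v))$ is
\[
  \sum_{S\subset B}(-1)^{|S|}(-q)^{\rk S+|\bb|-|S|}
  =(-1)^{|B|}(-q)^d\,\pi_{(M|B)^*}(q).
\]
The equality follows from \eqref{eq:whitney}, because $B\setminus S$ has
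rank $|B|-|S|+\rk S-\rk B$ in $(M|B)^*$. Now apply \eqref{eq:cone}.
\end{proof}

\begin{remark}
For squarefree $\bb$, \cite[Theorem~9.6]{moc} gives the coefficient in
$\K(X_v)$ as $(-1)^k$ whenever $B$ is dependent of rank $k-1$. This does
not hold as stated. For $v=(e_1,e_1,e_2,e_3)\in\AA^{3\times4}$, the ideal
$I_v$ is generated by the size $2$ minors of the first two columns, so
\[
  \K(X_v)=1-s_{(1,1)}(u)\,t_1t_2+s_{(1,1,1)}(u)\,t_1t_2(t_1+t_2).
\]
The coefficients of $s_{(1,1)}(u)t_1t_2$ and $s_{(1,1,1)}(u)t_1t_2t_3$ are
$-1$ and $0$, in agreement with Corollary~\ref{cor:K}, whereas the cited
formula gives $1$ and $-1$. The conclusion drawn in \cite{moc}, that the
hook coefficients of $\K(X_v)$ depend only on $M(v)$, is unaffected.
\end{remark}

\end{document}
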